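\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PL}{\mathbb P\operatorname{L}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}

\title[Two triangles and $q(6),q(7)$]
{Two triangles and the values $q(6)$ and $q(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Huh, Kummer, and Lorscheid conjecture a formula for the threshold
$q(n)$, which equals the best negative-type exponent common to all
Ptolemaic metrics on $n-1$ points. Ercan proves the cases
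\[
 q(6)=\log_2\frac94,
 \qquad
 q(7)=1
\]
with computer assistance. We give one short elementary proof of both. The
entries of a Schur complement are estimated through the angles of two
Euclidean triangles, and the sharp bound holds because some pair of
corresponding angles has sum at least $2\pi/3$. The signs of an
eigenvector determine which Schur complement to take. The same proof
gives $q(5)=\log_2 3$.
\end{abstract}

\maketitle

\section{Introduction}

Baker, Huh, Kummer, and Lorscheid \cite{BHKL} compare Lorentzian
polynomials with weak representations over the triangular hyperfields
$\T_q$. For the uniform matroid $U_{2,n}$, the comparison is governed by
\[
 q(n)=\sup\{q>0:\Gr^{\mathrm w}_{U_{2,n}}(\T_q)\subseteq\PL_{U_{2,n}}\}.
\]
Section~\ref{sec:matrices} restates this definition in terms of matrices.
For $n\ge4$, they bound $q(n)$ above by $2\log_2\frac n{n-2}$ when $n$ is
even and by $\log_2\frac{n+1}{n-3}$ when $n$ is odd. Their Conjecture~6.4
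asserts that these bounds are exact, and they verify it for $n=4,5$.

The problem also has a metric form. Call a finite metric space $(X,d)$
\emph{Ptolemaic} when any four of its points satisfy
\[
 d(x,y)d(u,v)\le d(x,u)d(y,v)+d(x,v)d(y,u).
\]
This is automatic if two of the points coincide. As in
\cite{Schoenberg}, the space is of \emph{$q$-negative type} when the
matrix $D=(d(x,y)^q)_{x,y\in X}$ satisfies $z\tp Dz\le0$ for each
$z\in\R^X$ with coordinate sum zero. Let $P(m)$ be the supremum of the
exponents $q>0$ at which all $m$-point Ptolemaic metrics have this
property. Then $q(n)=P(n-1)$ by \cite[Proposition~7.5]{BHKL}. We need only
the inequality $q(n)\le P(n-1)$, and we include its proof.

We give a new proof of the following theorem of Ercan
\cite[Theorem~1.1]{Ercan}.

\begin{theorem}\label{thm:main}
The thresholds for five and six points are
\[
 P(5)=q(6)=\log_2\frac94,
 \qquad
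 P(6)=q(7)=1.
\]
In particular, the cases $n=6,7$ of \cite[Conjecture~6.4]{BHKL} are true.
\end{theorem}

The proof in \cite{Ercan} rests on a lower bound for partial correlations
in four-point metrics. That bound is obtained by an analysis of boundary
faces and a Bernstein certificate with $24{,}305$ coefficients. It handles
vectors with two positive entries. Vectors with one positive entry require
a separate estimate, and the sign pattern $3+3$ requires a transport of
coefficients under metric inversion.

We keep three things from \cite{Ercan}: a two-summand power inequality,
the statement of the correlation bound, and the idea of deducing
copositivity from it. All three are proved below. The main new step is
the proof of the correlation bound, which becomes the law of cosines
followed by the pigeonhole principle (Section~\ref{sec:angles}). The
second change is to work with an eigenvector of a matrix of order
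$n\le7$. One of its two signs occurs at most three times, and a single
Schur complement then covers all sign patterns
(Section~\ref{sec:signs}). No step uses a computer.

\subsection*{Statement on AI usage}
The argument and the text of this note were produced by an AI system.

\section{Ptolemy matrices and a two-summand inequality}
\label{sec:matrices}

Eigenvalues are counted with multiplicity. Thus a real symmetric matrix
has at least two positive eigenvalues exactly when its quadratic form is
positive definite on some two-dimensional subspace.

\begin{definition}[Ptolemy matrix]
Let $q>0$. A \emph{$q$-Ptolemy matrix} is a real symmetric matrix
$A=(a_{ij})$ with zero diagonal and positive off-diagonal entries such
that
\begin{equation}\label{eq:ptolemy}
 (a_{ij}a_{kl})^{1/q}\le(a_{ik}a_{jl})^{1/q}+(a_{il}a_{jk})^{1/q}
\end{equation}
whenever $i,j,k,l$ are distinct.
\end{definition}

The $q$-Ptolemy matrices of order $n$ are the weak $\T_q$-representations
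of $U_{2,n}$, and such a matrix defines a Lorentzian quadratic exactly
when it has at most one positive eigenvalue \cite[Sections~1--2]{BHKL}.
So $q(n)$ is the supremum of those $q$ for which every $q$-Ptolemy matrix
of order $n$ has at most one positive eigenvalue.

Metrics enter through the classical Cayley--Menger bordering, as in
\cite{BHKL}.

\begin{lemma}[Bordering]\label{lem:border}
For $n\ge4$, one has $q(n)\le P(n-1)$.
\end{lemma}

\begin{proof}
Let $(X,d)$ be a Ptolemaic metric on $n-1$ points that is not of
$q$-negative type. Put $D=(d(x,y)^q)$ and
\[
 A=\begin{pmatrix}0&\one\tp\\ \one&D\end{pmatrix}.
\]
Condition \eqref{eq:ptolemy} is a triangle inequality for $d$ if it
involves the new index, and a Ptolemy inequality otherwise. Hence $A$ is a
$q$-Ptolemy matrix, and it suffices to find two positive eigenvalues.

Choose $z$ with $\one\tp z=0$ and $z\tp Dz>0$, and let $e_x\in\R^X$ be a
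coordinate vector. The Gram matrix of $(0,z)$ and $(t,e_x)$ with respect
to $A$ is
\[
 \begin{pmatrix}z\tp Dz&(Dz)_x\\ (Dz)_x&2t\end{pmatrix},
\]
which is positive definite for large $t$.
\end{proof}

For $1\le q\le\log_2 3$, we use the constants
\[
 h=2^q-2\in[0,1],
 \qquad
 \kappa=\frac{1+2h}{3}\in\Bigl[\frac13,1\Bigr].
\]
The next inequality appears in \cite[Lemma~2.1]{Ercan}; see \cite{Jameson}
for earlier estimates of this kind. We derive it from an integral formula
known from the study of bifractional Brownian motion \cite{LN,BE}.

\begin{lemma}[Two-summand inequality]\label{lem:power}
If $1\le q\le\log_2 3$ and $s,t>0$, then
\[
 (s+t)^q\le s^q+t^q+h(st)^{q/2}.
\]
\end{lemma}

\begin{proof}
There is equality at $q=1$. For $1<q<2$, the integral
$\int_0^\infty(e^{-rs}-1+rs)r^{-q-1}\,dr$ converges. By scaling, it equals
$\gamma s^q$ with $\gamma>0$ independent of $s$. Therefore
\[
 \gamma\bigl((s+t)^q-s^q-t^q\bigr)
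 =\int_0^\infty(1-e^{-rs})(1-e^{-rt})\,\frac{dr}{r^{q+1}}.
\]
At $t=s$ both sides equal $\gamma hs^q$. The Cauchy--Schwarz inequality
thus bounds the right side by $\gamma h(st)^{q/2}$.
\end{proof}

In this range of $q$, raising \eqref{eq:ptolemy} to the power $q$ gives
\begin{equation}\label{eq:quartet}
 a_{ij}a_{kl}\le a_{ik}a_{jl}+a_{il}a_{jk}
 +h\sqrt{a_{ik}a_{jl}a_{il}a_{jk}}.
\end{equation}

\section{Partial correlations and the angles of two triangles}
\label{sec:angles}

Call a $q$-Ptolemy matrix \emph{normalized} if $a_{12}=a_{13}=a_{23}=1$.
With $J$ the $3\times3$ all-ones matrix, it then has the block form
\[
 A=\begin{pmatrix}E&B\\ B\tp&C\end{pmatrix},
 \qquad
 E=J-I,
 \qquad
 E^{-1}=\tfrac12J-I.
\]
We study the negative of the Schur complement of $E$,
\begin{equation}\label{eq:schur}
 S=B\tp E^{-1}B-C,
\end{equation}
whose rows and columns are indexed by $4,\ldots,n$.

\begin{proposition}[Correlation bound]\label{prop:correlation}
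Let $1\le q\le\log_2 3$, and let $A$ be a normalized $q$-Ptolemy matrix of
order $n\ge5$. Then $S$ has positive diagonal, and
\[
 S_{uv}\ge-\kappa\sqrt{S_{uu}S_{vv}}
 \qquad(u\ne v).
\]
\end{proposition}

\begin{proof}
Fix distinct $u,v\ge4$, and let $x,y\in\R^3$ be the corresponding columns
of $B$, so that $x_i=a_{iu}$ and $y_i=a_{iv}$. Throughout,
$\{i,j,k\}=\{1,2,3\}$.

Inequality \eqref{eq:quartet} for the indices $i,j,k,u$ reads
\[
 x_k\le x_i+x_j+h\sqrt{x_ix_j}.
\]
Since $h\le1$, the numbers $\sqrt{x_1},\sqrt{x_2},\sqrt{x_3}$ are the sides
of a nondegenerate Euclidean triangle. Let $\alpha_k$ be its angle
opposite $\sqrt{x_k}$, and define $\beta_k$ from $y$ in the same way. By
the law of cosines,
\begin{equation}\label{eq:cosines}
 x_i+x_j-x_k=2\sqrt{x_ix_j}\cos\alpha_k,
 \qquad
 y_i+y_j-y_k=2\sqrt{y_iy_j}\cos\beta_k.
\end{equation}
All six cosines are at least $-h/2\ge-1/2$, so no angle exceeds $2\pi/3$.
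The six angles add up to $2\pi$. We may therefore fix $k$ such that
$\alpha=\alpha_k$ and $\beta=\beta_k$ satisfy
$2\pi/3\le\alpha+\beta\le4\pi/3$. For this choice,
\begin{equation}\label{eq:pigeonhole}
 \cos(\alpha+\beta)\le-\tfrac12.
\end{equation}

The matrix $E^{-1}$ has diagonal entries $-1/2$ and off-diagonal entries
$1/2$. Comparing coefficients gives the bilinear identity
\begin{equation}\label{eq:bilinear}
 x\tp E^{-1}y=x_iy_j+x_jy_i-\tfrac12(x_i+x_j-x_k)(y_i+y_j-y_k).
\end{equation}
Apply it to the pairs $(x,x)$ and $(y,y)$, and use \eqref{eq:cosines}:
\[
 S_{uu}=2x_ix_j\sin^2\alpha>0,
 \qquad
 S_{vv}=2y_iy_j\sin^2\beta>0.
\]
Put $\rho=\sqrt{x_ix_jy_iy_j}$. Inequality \eqref{eq:quartet} for the
indices $i,j,u,v$ reads $a_{uv}\le x_iy_j+x_jy_i+h\rho$. Together with
\eqref{eq:cosines} and \eqref{eq:bilinear}, this gives
\[
 S_{uv}=x\tp E^{-1}y-a_{uv}\ge-\rho\,(2\cos\alpha\cos\beta+h).
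\]
Finally, by \eqref{eq:pigeonhole} and $0\le\kappa\le1$,
\begin{align*}
 \frac{S_{uv}+\kappa\sqrt{S_{uu}S_{vv}}}{\rho}
 &\ge2\kappa\sin\alpha\sin\beta-2\cos\alpha\cos\beta-h\\
 &=-(1+\kappa)\cos(\alpha+\beta)-(1-\kappa)\cos(\alpha-\beta)-h\\
 &\ge\frac{1+\kappa}{2}-(1-\kappa)-h=0.\qedhere
\end{align*}
\end{proof}

\section{Eigenvector signs and copositivity}\label{sec:signs}

The following splitting of an eigenvector is standard in nodal domain
arguments; compare Fiedler \cite{Fiedler}.

\begin{lemma}[Disjoint supports]\label{lem:supports}
Suppose that a $q$-Ptolemy matrix $A$ has at least two positive
eigenvalues. Then $A$ is positive definite on the span of two nonzero
nonnegative vectors with disjoint supports.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, the largest eigenvalue has an
eigenvector with positive entries. Choose an eigenvector $z$ orthogonal
to it with eigenvalue $\lambda>0$. Then $z$ has entries of both signs.
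Write $z=f-g$, where $f$ and $g$ are its positive and negative parts, and
put $b=f\tp Ag\ge0$. Pairing $Az=\lambda z$ with $f$ and with $g$ gives
\[
 f\tp Af=b+\lambda\|f\|^2>b,
 \qquad
 g\tp Ag=b+\lambda\|g\|^2>b.
\]
Hence the Gram matrix of $f,g$ with respect to $A$ is positive definite.
\end{proof}

For $n\in\{5,6,7\}$, define
\[
 q_n=\log_2\frac{3(n-3)}{2(n-4)}.
\]
Thus $q_5=\log_2 3$, $q_6=\log_2(9/4)$, and $q_7=1$. At $q=q_n$ one has
$\kappa=1/(n-4)$.

\begin{theorem}[Lorentzian signature]\label{thm:signature}
For $n\in\{5,6,7\}$, every $q_n$-Ptolemy matrix $A$ of order $n$ has at
most one positive eigenvalue.
\end{theorem}

\begin{proof}
Suppose not, and take $f,g$ from Lemma~\ref{lem:supports}. Since $n\le7$,
one of them has at most three nonzero entries. After relabeling, $f$ is
supported in $\{1,2,3\}$. Let $L$ be the diagonal matrix with
\[
 L_{ii}=\sqrt{\frac{a_{jk}}{a_{ij}a_{ik}}}
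 \quad\text{for }\{i,j,k\}=\{1,2,3\},
 \qquad
 L_{uu}=1\quad\text{for }u\ge4.
\]
Replace $A,f,g$ by $LAL,L^{-1}f,L^{-1}g$. The three terms of
\eqref{eq:ptolemy} acquire a common positive factor, and the signs,
supports, and Gram matrix of $f,g$ do not change. So we may assume that
$A$ is normalized.

We first check that the matrix $S$ in \eqref{eq:schur} is copositive. Let
$c\in\R^{n-3}$ be nonnegative, and put $t_u=c_u\sqrt{S_{uu}}$.
Proposition~\ref{prop:correlation} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:copositive}
 c\tp Sc
 \ge(1+\kappa)\sum_ut_u^2-\kappa\Bigl(\sum_ut_u\Bigr)^2
 \ge\bigl(1-(n-4)\kappa\bigr)\sum_ut_u^2=0.
\end{equation}

Now write $z\in\R^n$ as $(z_0,c)\in\R^3\times\R^{n-3}$, and set
$w=z_0+E^{-1}Bc$. Completing the square yields
\begin{equation}\label{eq:square}
 z\tp Az=w\tp Ew-c\tp Sc=(w_1+w_2+w_3)^2-\|w\|^2-c\tp Sc.
\end{equation}
The equation $w_1+w_2+w_3=0$ is linear in $z$, so it has a nonzero
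solution $z=sf+tg$. Changing its sign if necessary, take $t\ge0$. Then $c$
is nonnegative, because $f$ vanishes outside $\{1,2,3\}$. By
\eqref{eq:copositive} and \eqref{eq:square}, $z\tp Az\le0$. This
contradicts the choice of $f$ and $g$.
\end{proof}

\section{The five- and six-point theorems}

It remains to bound $P(n-1)$ from above. The bound is due to \cite{BHKL},
and we verify it on the complete split graphs used in \cite{Ercan}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\in\{5,6,7\}$ and $p=n-4$. Take $X=Y\sqcup Z$ with $|Y|=p$ and
$|Z|=3$. Put distinct points of $Z$ at distance $2$, and all other pairs
of distinct points at distance $1$. This is a metric. Since $Z$ does not
contain two disjoint pairs, each product in a Ptolemy inequality on four
distinct points is $1$ or $2$. Hence the metric is Ptolemaic.

The vector $z$ equal to $1/p$ on $Y$ and $-1/3$ on $Z$ has sum zero, and
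\[
 \sum_{x,y\in X}z_xz_y\,d(x,y)^q
 =\frac{p-1}{p}+\frac23\,2^q-2
 =\frac23\bigl(2^q-2^{q_n}\bigr).
\]
This is positive for $q>q_n$, so $P(n-1)\le q_n$. With
Theorem~\ref{thm:signature} and Lemma~\ref{lem:border}, we obtain
\[
 q_n\le q(n)\le P(n-1)\le q_n.
\]
The cases $n=6$ and $n=7$ are
\[
 \boxed{P(5)=q(6)=\log_2\frac94,\qquad P(6)=q(7)=1.}\qedhere
\]
\end{proof}

\section{Further remarks}

The case $n=5$ of the proof recovers the value $P(4)=q(5)=\log_2 3$ from
\cite{BHKL}.

To compare Proposition~\ref{prop:correlation} with \cite{Ercan}, border a
four-point Ptolemaic metric as in Lemma~\ref{lem:border}, and normalize at
the new index and two of the points. Our matrix $S$ is then twice the
Schur complement in \cite[Proposition~4.3]{Ercan}, so we recover that
inequality on its whole range $1\le q\le\log_2 3$. The three choices of
$k$ in our proof correspond to the two triangle inequalities and the one
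Ptolemy inequality that bound the distance between the other two points.
The proof in \cite{Ercan} passes to the smallest of these bounds. The
angle sum selects one that is good enough, whether or not it is the
smallest.

The argument does not reach $n=8$. There both supports in
Lemma~\ref{lem:supports} may have four elements, and the conjectured
exponent $2\log_2(4/3)$ lies below the range of Lemma~\ref{lem:power}.

\end{document}
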